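\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\setcomp}[2]{\{#1 \mid #2\}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Radon-Nikod\'ym compact median algebras]{A characterisation of Radon-Nikod\'ym compact lattices and median algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26; 54D30; 06B30; 46B50}
\keywords{Fragmentability, Radon-Nikod\'ym compact, distributive lattice, median algebra, well quasi-order}

\begin{abstract}
We prove that a closed sublattice, or closed median subalgebra, of a cube $[0,1]^I$ is Radon-Nikod\'ym compact if and only if it is fragmentable and weakly Radon-Nikod\'ym. In finite rank fragmentability alone is enough, which extends the known theorem on compact linear orders. In infinite rank it is not. As a corollary, the space of almost increasing functions is Radon-Nikod\'ym compact, which settles a problem left open by Arvanitakis and Avil\'es.
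\end{abstract}

\maketitle

\section{Introduction}

All compact spaces below are Hausdorff, and all functions on them are real-valued or ordinal-valued.

\begin{defn}
Let $K$ be a compact space.
\begin{enumerate}
\item A metric \emph{fragments} $K$ if every non-empty subset of $K$ has non-empty relatively open subsets of arbitrarily small diameter. If there is such a metric then $K$ is \emph{fragmentable}.
\item $K$ is \emph{Radon-Nikod\'ym} (RN) if some lower semicontinuous metric fragments it.
\item $K$ is \emph{weakly Radon-Nikod\'ym} (WRN) if it is homeomorphic to a $w^*$-compact subset of the dual of a Banach space containing no copy of $\ell_1$.
\end{enumerate}
\end{defn}

Every RN compact is fragmentable and WRN. Continuous images of RN compacta belong to the class of \emph{quasi-RN} compacta, all of which are fragmentable \cite{Ar}, but they need not be RN \cite{AK}. Avil\'es \cite{Av07} proved that linearly ordered quasi-RN compacta are RN, and asked whether fragmentability would do instead. The answer is the starting point of this note.

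\begin{thm}[\cite{Sm,AMPT}]\label{lines}
A compact, linearly ordered space is fragmentable if and only if it is RN.
\end{thm}

This was stated by Smith \cite{Sm}. Avil\'es, Mart\'inez-Cervantes, Plebanek and Todorcevic \cite{AMPT} report a gap in that argument and give a complete proof, based on work of Ishiu and Moore \cite{IM}. They note that the result passes to countable products, and raise the matter of extending it to larger classes. Linearly ordered compacta are WRN \cite{GM}, but the WRN compacta form too large a class: an example of Argyros is fragmentable and WRN without being RN \cite[Section 4]{AMPT}.

We show that this cannot happen once the linear order is replaced by a lattice or median structure. By a \emph{compact median space} we mean a closed subset of some $[0,1]^I$ which is closed under the coordinatewise median of three points. Up to isomorphism these are the compact, locally convex median algebras; see \cite[Section 2]{Me}. Every closed sublattice of $[0,1]^I$ is an example, and hence so is every compact linear order.

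\begin{thm}\label{median}
For a compact median space $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is fragmentable and WRN;
\item $K$ is quasi-RN;
\item $K$ is a continuous image of an RN compact;
\item $K$ is RN.
\end{enumerate}
\end{thm}

This is a consequence of a theorem which involves no algebraic structure.

\begin{defn}
Let $r<s$. Functions $f,g$ on $K$ \emph{cross at $(r,s)$} if each of the sets $\{f<r\}$, $\{f>s\}$ meets each of the sets $\{g<r\}$, $\{g>s\}$. A set $\Gamma\subseteq C(K,[0,1])$ is \emph{narrow} if, whenever $r<s$, it is a countable union of sets, none of which contains infinitely many functions crossing pairwise at $(r,s)$. The space $K$ is \emph{narrow} if some narrow set separates its points.
\end{defn}

\begin{thm}\label{main}
A narrow compact space is fragmentable if and only if it is RN.
\end{thm}

Two increasing functions on a linear order never cross, so Theorem \ref{main} contains Theorem \ref{lines}, which we do not use. The proof occupies Sections \ref{smallsection} and \ref{endsection}. We record three corollaries. The \emph{rank} of a median algebra is the supremum of those $n$ for which $\{0,1\}^n$ embeds in it. Linear orders and dendrons have rank one. Compact topological median algebras of finite rank embed in cubes and are WRN; see Megrelishvili \cite{Me}.

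\begin{cor}\label{finiterank}
A compact median space of finite rank is fragmentable if and only if it is RN.
\end{cor}

\begin{cor}\label{helly}
Let $P$ be a partially ordered set which is a countable union of sets without infinite antichains. Then every fragmentable, pointwise compact set of increasing functions from $P$ to $[0,1]$ is RN.
\end{cor}

Let $\prec$ be a well ordering of $\nat^\nat$, and for $\sigma\neq\tau$ put $d(\sigma,\tau)=2^{1-n}$, where $n$ is least with $\sigma_n\neq\tau_n$. Arvanitakis and Avil\'es \cite[Section 5]{AA} introduced the \emph{space of almost increasing functions}
$$
K_\prec=\setcomp{x\in[0,1]^{\nat^\nat}}{x_\sigma\leq x_\tau+d(\sigma,\tau)\mbox{ whenever }\sigma\prec\tau}.
$$
They proved that it is a continuous image of an RN compact, and left open whether it is RN.

\begin{cor}\label{almost}
The space $K_\prec$ is RN, for every well ordering $\prec$.
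\end{cor}

Neither half of condition (1) in Theorem \ref{median} can be left out. The split interval is WRN and not fragmentable. The next result deals with the other half, and shows that Corollary \ref{finiterank} fails in infinite rank.

\begin{prop}\label{example}
There is a closed sublattice of $\{0,1\}^{\omega_1}$ which is fragmentable but not WRN, and so not RN.
\end{prop}

We end the introduction by reducing Theorem \ref{median} to Theorem \ref{main}. A sequence of functions $(f_n)$ is \emph{$(r,s)$-independent} if, on choosing one of the sets $\{f_n<r\}$, $\{f_n>s\}$ for each of finitely many $n$, we always get a non-empty intersection. For a bounded set $B\subseteq C(K)$, write $d_B(x,y)=\sup_{f\in B}|f(x)-f(y)|$. Let $\Gamma$ be the set of coordinate functions of a compact set $K\subseteq[0,1]^I$. We quote two facts.
\begin{enumerate}
\item[(A)] If $K$ is WRN and $r<s$, then $\Gamma$ is a countable union of sets containing no $(r,s)$-independent sequence \cite[Section 2]{MC}.
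\item[(B)] If $K$ is quasi-RN and $\eps>0$, then $\Gamma$ is a countable union of sets $B$ such that every non-empty subset of $K$ has a non-empty relatively open subset of $d_B$-diameter less than $\eps$ (\cite{FHM,Av05}; see \cite[Theorem 2]{AA}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{median}]
We know that (4) $\Rightarrow$ (1) and (4) $\Rightarrow$ (3) $\Rightarrow$ (2). Assume (1) or (2), so that $K$ is fragmentable. The conclusion of (A) holds in both cases. Indeed, given an $(r,s)$-independent sequence $(f_n)$ in a set $B$, the closed set $\bigcap_n\{f_n\notin(r,s)\}$ maps naturally onto $2^\nat$. If $L$ is a minimal closed subset which still does so, then all non-empty relatively open subsets of $L$ have $d_B$-diameter at least $s-r$. So (B) applies with $\eps=s-r$.

Call $C\subseteq K$ convex if the median of three points of $K$ lies in $C$ whenever two of them do. Finitely many pairwise intersecting convex sets have a common point. This follows by induction: if $x_i$ lies in all of the sets except perhaps the $i$th, for $i=1,2,3$, then the median of $x_1,x_2,x_3$ lies in all of them. For $f\in\Gamma$, the sets $\{f<r\}$ and $\{f>s\}$ are convex. Thus a sequence in $\Gamma$ crossing pairwise at $(r,s)$ is $(r,s)$-independent. Hence $\Gamma$ is narrow, and $K$ is RN by Theorem \ref{main}.
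\end{proof}

\section{Small sets of continuous functions}\label{smallsection}

A bounded set $A\subseteq C(K)$ is an \emph{Asplund set} if $K$ is $d_B$-separable for every countable $B\subseteq A$. By \cite[Corollary 3.8]{Na}, $K$ is RN if and only if some Asplund set separates its points.

\begin{defn}
A subset of $C(K)$ is \emph{small} if it lies in the norm closure of a countable union of Asplund sets.
\end{defn}

\begin{lem}\label{small}
\begin{enumerate}
\item Countable unions of small sets are small, as is the closed unital algebra generated by a small set. The space $K$ is RN if and only if a small set separates its points, and then $C(K)$ is small.
\item Let $A_i$, $i\in I$, be small. Suppose that for each $z\in K$ there are only finitely many $i$ such that $f(z)\neq0$ for some $f\in A_i$. Then $\bigcup_iA_i$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
A finite sum of separable pseudometrics is separable, so sums and products of Asplund sets are Asplund. If the sets $A_n$ are Asplund, so is $\bigcup_nc_nA_n$ when $c_n>0$ tends to zero fast enough. Together with the Stone-Weierstrass theorem, this gives (1).

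For (2), let $A_i\subseteq\cl{\bigcup_nA_{i,n}}$, where $A_{i,n}$ is Asplund and bounded by $n$. The sets
$$
B_{i,n,k}=\setcomp{\operatorname{sgn}(g)(|g|-k^{-1})^+}{g\in A_{i,n},\ \operatorname{dist}(g,A_i)<k^{-1}}
$$
are Asplund, their members vanish wherever all members of $A_i$ do, and $A_i\subseteq\cl{\bigcup_{n,k}B_{i,n,k}}$. A countable subset $B$ of $\bigcup_iB_{i,n,k}$ involves countably many indices $i$. So $K$ is a countable union of sets, on each of which only finitely many of these indices contribute to $d_B$. Hence $\bigcup_iB_{i,n,k}$ is Asplund.
\end{proof}

We now fix some conventions. Colourings have countably many colours, and Ramsey's theorem is used freely to pass to subsequences. Let $\lambda$ be a large regular cardinal and $\lhd$ a well ordering of $H(\lambda)$. A \emph{model} is an elementary submodel of $(H(\lambda),\in,\lhd)$. In recursive constructions we always make the $\lhd$-least choice, so the result belongs to any model containing the parameters.

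Given an uncountable cardinal $\kappa$, a \emph{$\kappa$-chain} is a continuous increasing sequence of models $(M_\alpha)_{\alpha<\kappa}$ such that
$$
\alpha\subseteq M_\alpha,\qquad |M_\alpha|=|\alpha|+\aleph_0,\qquad (M_\beta)_{\beta\leq\alpha}\in M_{\alpha+1},
$$
and $M_0$ contains $\kappa$ and the objects under discussion. Its union includes every set of size $\kappa$ which belongs to $M_0$. The \emph{stage} of a member $a$ of the union is the least $\beta$ with $a\in M_{\beta+1}$. Let $\mu_\alpha$ be the least cardinal in $M_\alpha$ which is not a subset of $M_\alpha$. Then $|M_\alpha|<\mu_\alpha\leq\kappa$, and every member of $M_\alpha$ of size less than $\mu_\alpha$ is a subset of $M_\alpha$.

\begin{lem}\label{reflect}
Let $M$ be a model and $R\in M$ a relation on a set $A\in M$. Suppose that no sequence in $A$ satisfies $a_n\mathrel{R}a_m$ for all $n<m$. Then for each $p\in A$ there is $W\in M$ such that $p\in W\subseteq A$ and no $q\in W\cap M$ satisfies $q\mathrel{R}p$.
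\end{lem}

\begin{proof}
Otherwise, put $W_0=A$, choose $a_n\in W_n\cap M$ with $a_n\mathrel{R}p$, and let $W_{n+1}=\setcomp{a\in W_n}{a_n\mathrel{R}a}$. This produces a forbidden sequence.
\end{proof}

The aim of this section is to show that an approximately well quasi-ordered set of functions is small. We shall correct approximate inequalities by means of uniformly convergent sequences. A device of this kind was used in \cite[Section 6]{AA} to find RN quotients of $K_\prec$. Our induction requires an abstract setting.

\begin{defn}
A \emph{scale} is a meet-semilattice $P$, with an action $p\mapsto p+t$ of $\real$ by order automorphisms, such that $p\leq p+t$ for $t\geq0$, and $\inf_kp_k$ exists whenever $p_k\leq p_{k+1}+\eps_k$ for some summable sequence of positive numbers $\eps_k$.

Elements $p,q$ are \emph{$\eps$-close} if $p\leq q+\eps$ and $q\leq p+\eps$. A subset of $P$ is \emph{$\eps$-wqo} if every sequence in it has terms $p_n\leq p_m+\eps$ with $n<m$, and \emph{wqo} if it is $0$-wqo. It is \emph{almost $\sigma$-wqo} if, for every $\eps>0$, it is a countable union of $\eps$-wqo sets.
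\end{defn}

The lattice $C(K)$ is a scale, because the functions $\min_{j\leq k}p_j$ converge uniformly under the stated condition. For an uncountable cardinal $\mu$, a \emph{$\mu$-ideal} of $P$ is a downward closed set $w$ in which every subset of size less than $\mu$ has an upper bound. We say that $A\subseteq P$ \emph{approximates} $w$ if, for all $q\in w$ and $\eta>0$, there is $a\in A$ with
\begin{equation}\label{approx}
q\leq a+\eta\quad\mbox{and}\quad a-\eta\in w.
\end{equation}
If $A=\bigcup_iA_i$ is a countable union and $\eta$ is fixed, then a single $A_i$ supplies such an $a$ for every $q\in w$. Otherwise, an upper bound of countably many counterexamples would violate \eqref{approx}.

\begin{lem}\label{ideal}
Let $M=M_\alpha$ belong to a $\kappa$-chain and put $\mu=\mu_\alpha$. Let $P\in M$ be a scale, $A\in M$ a subset of $P$, and $p\in A$. Assume that for each $\eta>0$ there is $W\in M$ such that $p\in W\subseteq A$ and $q\leq p+\eta$ for all $q\in W\cap M$. Then for each $\eps>0$ there is a $\mu$-ideal $w\in M$, approximated by $A$, such that
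$$
p-\eps\in w\quad\mbox{and}\quad q\leq p+\eps\ \mbox{ for all }q\in w\cap M.
$$
The assumption holds whenever $A$ is almost $\sigma$-wqo.
\end{lem}

\begin{proof}
The last assertion follows from Lemma \ref{reflect}. Take a rational $\eta_0\in(0,\eps/2)$, put $\eta_k=2^{-k}\eta_0$, and let $W_k\in M$ correspond to $\eta_k$, with $W_{k+1}\subseteq W_k$. If $k\leq l$, and $S\subseteq W_k$, $S'\subseteq W_l$ have size less than $\mu$, then there is $a\in W_l$ with
\begin{equation}\label{bound}
S\leq a+\eta_k\quad\mbox{and}\quad S'\leq a+\eta_l.
\end{equation}
Indeed, by elementarity it is enough to consider $S,S'\in M$. These are subsets of $M$, so $a=p$ will do.

Let $w$ consist of all $q$ such that, for every $k$, we have $q\leq a+\eta_k$ for some $a\in W_k$. By \eqref{bound}, $W_k-\eta_k\subseteq w$, so $A$ approximates $w$. If $S\subseteq w$ and $|S|<\mu$, then \eqref{bound} lets us choose $a_k\in W_k$ recursively so that $S\leq a_k+2\eta_k$ and $a_k\leq a_{k+1}+\eta_k$. The element $g=\inf_k(a_k+2\eta_k)$ exists and bounds $S$. It lies in $w$, since $g\leq a_{k+1}+\eta_k$ and $a_{k+1}\in W_k$.

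Thus there is a $\mu$-ideal, approximated by $A$, which includes $W_0-\eta_0$ and each of whose members lies below a member of $W_0+\eta_0$. By elementarity there is one in $M$, and it has the required properties.
\end{proof}

\begin{prop}\label{exact}
Let $A$ be an almost $\sigma$-wqo subset of a scale $P$, and let $\eps>0$. Then there is a countable union of wqo subsets of $P$ which contains an element $\eps$-close to each element of $A$.
\end{prop}

\begin{proof}
We use induction on $\kappa=|A|$, for all scales at once. The countable case is trivial, so let $\kappa$ be uncountable.

Put $P_0=P$. Let $P_{j+1}$ consist of the pairs $(w,\mu)$, where $\mu\leq\kappa$ is an uncountable cardinal and $w$ is a $\mu$-ideal of $P_j$. We order the pairs coordinatewise and set $(w,\mu)+t=(w+t,\mu)$. This is a scale. Meets are given by $(w\cap w',\min(\mu,\mu'))$. If $(w_k,\nu_k)\leq(w_{k+1},\nu_{k+1})+\eps_k$ with $\sum\eps_k<\infty$, then the infimum is $(\bigcap_kw_k,\nu_0)$. To bound a set $S\subseteq\bigcap_kw_k$ of size less than $\nu_0$, choose upper bounds $g_k\in w_k$ of $S$ with $g_k-\eps_k\leq g_{k+1}$, and take $\inf_kg_k$.

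Put $A_0=A$, and let $A_{j+1}$ consist of those $(w,\mu)\in P_{j+1}$ for which $A_j$ approximates $w$. Each $A_j$ is almost $\sigma$-wqo. To see this inductively, write $A_j$ as a countable union of $\eta$-wqo sets, and colour $(w,\mu)\in A_{j+1}$ by one of them which suffices in \eqref{approx}. Take a monochromatic sequence $(w_n,\nu_n)$, where we may assume that $\nu_n\leq\nu_{n+1}$. If $w_n\not\subseteq w_m+3\eta$ for all $n<m$, then some $q_n\in w_n$ lies outside $w_m+3\eta$ for all $m>n$. Choose $a_n$ for $q_n$ as in \eqref{approx}, from the given $\eta$-wqo set. For some $n<m$ we get $q_n\leq a_m+2\eta\in w_m+3\eta$, which is a contradiction.

Take a $\kappa$-chain, with $\eps$ and the sequence $(P_j,A_j)$ in $M_0$. Well order its union, first by stage and then by $\lhd$. For each $j$ and each $p\in A_j$ in this union, we define by recursion a colour and an element $p^*\in P_j$ which is $4^{-j}\eps$-close to $p$. If $p$ has stage $0$, let $p^*=p$ and give $p$ a colour of its own. Suppose that $p$ has stage $\alpha>0$, and write $\eta=4^{-j-1}\eps$.

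The inductive hypothesis applies to $A_j\cap M_{\alpha+1}$. It assigns to $p$ an $\eta$-close element $p'$ and an integer $i(p)$, such that the elements $p'$ with given $j$, $\alpha$ and $i(p)$ form a wqo set. Lemma \ref{ideal} gives $\pi(p)=(w,\mu_\alpha)\in A_{j+1}\cap M_\alpha$ with
\begin{equation}\label{parent}
p-\eta\in w\quad\mbox{and}\quad q\leq p+\eta\ \mbox{ for all }q\in w\cap M_\alpha.
\end{equation}
As $\pi(p)$ has smaller stage, $\pi(p)^*=(w^*,\mu_\alpha)$ is already defined, and it is $\eta$-close to $\pi(p)$. Choose $u(p)\in w^*$ above $p-2\eta$, and above every $u(q)\in w^*$ for which $q\in A_j$ precedes $p$. This is possible because $|M_{\alpha+1}|<\mu_\alpha$. Set
$$
p^*=(p'+3\eta)\wedge u(p).
$$
Then $p-2\eta\leq p^*\leq p+4\eta$ and $p^*\in w^*\cap M_{\alpha+2}$. The colour of $p$ consists of $j$, $i(p)$ and the colour of $\pi(p)$. Since stages decrease under $\pi$, colours are finite strings, and there are countably many.

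We claim that every monochromatic sequence $(p_n)$ has a subsequence along which $p_n^*$ is non-decreasing, and argue by induction on the length of the colour. Constant sequences present no difficulty. So we may assume that $(p_n)$ increases strictly in the well ordering, that the ideals $w_n^*$ are non-decreasing, and that the stages $\alpha_n$ are constant or satisfy $\alpha_{n+1}\geq\alpha_n+2$. For $n<m$ we have $u(p_n)\in w_m^*$, whence $u(p_n)\leq u(p_m)$. If the stages are constant, pass to a subsequence along which $p_n'$ is non-decreasing. Otherwise $p_n^*-\eta\in w_m\cap M_{\alpha_m}$, and \eqref{parent} gives $p_n^*\leq p_m+2\eta\leq p_m'+3\eta$. In both cases $p_n^*\leq p_m^*$. The claim follows, and $\setcomp{p^*}{p\in A}$ is the set we want.
\end{proof}

\begin{cor}\label{wqosmall}
Every almost $\sigma$-wqo subset of $C(K)$ is small.
\end{cor}

\begin{proof}
By Proposition \ref{exact}, it suffices to show that $K$ is $d_B$-separable when $B$ is countable, bounded and wqo. Every upward closed subset of $B$ is finitely generated, so there are countably many. Evaluation at a point of $K$ is a bounded increasing function on $B$. It therefore lies in the separable subspace of $\ell_\infty(B)$ spanned by the indicators of these subsets.
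\end{proof}

\section{Narrow compact spaces and their ends}\label{endsection}

Until the end of the proof of Theorem \ref{main}, $K$ is a fragmentable compact space and $\Gamma$ is a narrow set of uncountable size $\kappa$ which separates its points. A \emph{ramp} is a map $\theta(t)=\min(1,\max(0,at+b))$, with $a\neq0$ and $b$ rational. The set $\theta\circ\Gamma$ is again narrow, so we may assume that $\Gamma$ is closed under composition with ramps.

By Ribarska \cite{Ri}, $K$ is fragmented by a metric $d$ whose topology is finer than that of $K$. Exhausting $K$ by relatively open sets of small diameter, we obtain ordinal-valued functions $\rho_k$, $k\in\nat$, such that all sets $\{\rho_k<\beta\}$ are open and the fibres of $\rho_k$ have $d$-diameter less than $2^{-k}$. On replacing $\rho_k$ by $(\rho_0,\dots,\rho_k)$, ordered lexicographically, we may assume that $\rho_k(x)<\rho_k(y)$ implies $\rho_{k+1}(x)<\rho_{k+1}(y)$. Fix a $\kappa$-chain with all of these objects in $M_0$.

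For a non-empty closed set $S$, let $\rho_k(S)$ be the maximum of $\rho_k$ on $S$, and put $D_k(S)=\setcomp{z\in K}{\rho_k(z)=\rho_k(S)}$. The sets $S\cap D_k(S)$ are closed, non-empty and decreasing. Compactness and elementarity give the following facts.
\begin{enumerate}
\item[(R1)] There is a point $t(S)\in S\cap\bigcap_kD_k(S)$. Every $d$-open set containing it includes $D_k(S)$ for large $k$.
\item[(R2)] If $S$ is the intersection of a downward directed family of closed sets, then $\rho_k(S)=\rho_k(S')$ for some $S'$ in the family.
\item[(R3)] If $\rho_k(S)\in M_\alpha$ then $D_k(S)\in M_\alpha$, so $D_k(S)$ meets $M_\alpha$.
\end{enumerate}

Suppose that $\mathscr G\subseteq C(K)$ has a bounded pointwise supremum $F$, and contains an upper bound for each of its countable subsets. We shall use three observations without comment. On any countable set, $F$ agrees with a member of $\mathscr G$. If $F>c$ on a compact set, then so is some member of $\mathscr G$. Every continuous $g\leq F$ lies below a member of $\mathscr G$. The first observation shows that $F$ is sequentially continuous, and hence $d$-continuous. Of course, $F$ is also lower semicontinuous.

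\begin{defn}
For $F:K\to[0,1]$, put $w(F)=\setcomp{g\in C(K)}{g\leq F}$. We call $F$ an \emph{end} if
\begin{enumerate}
\item $w(F)$ is an $\omega_1$-ideal, is approximated by $\Gamma$, and has pointwise supremum $F$;
\item there is a point $t_F\in\cl{\{F=1\}}$ with $F(t_F)=0$;
\item the $\lhd$-least point $q_F$ of $\{F>0\}$ satisfies $F(q_F)=1$.
\end{enumerate}
\end{defn}

The example to bear in mind is the indicator of $[0,\omega_1)$ on $[0,\omega_1]$. Our first lemma produces ends. It plays the part taken in \cite{AMPT} by the notion, due to Ishiu and Moore \cite{IM}, of a model capturing a point. Throughout, $\delta<\kappa$ denotes a non-zero limit ordinal.

\begin{lem}\label{dichotomy}
Suppose that $x,y\in K$ are separated by $\Gamma\cap M_{\delta+\omega}$ but not by $C(K)\cap M_\delta$. After interchanging $x$ and $y$ if necessary, one of the following holds.
\begin{enumerate}
\item[(a)] Some $f\in\Gamma\cap M_{\delta+\omega}$ vanishes on $K\cap M_\delta$ and has $f(x)=0$, $f(y)=1$.
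\item[(b)] There are an end $F\in M_\delta$, with $w(F)$ a $\mu_\delta$-ideal, and $f_1,f_2\in C(K)\cap M_{\delta+\omega}$, such that $f_1\in w(F)$, $f_2$ is an upper bound of $w(F)\cap M_\delta$, $f_1(y)=f_2(y)=1$ and $f_2(x)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=M_\delta$, and let $Y$ be the set of points not separated from $x$ by $C(K)\cap M$. It is an intersection of closed sets belonging to $M$, so $D_k(Y)\in M$ by (R2) and (R3). Put $t=t(Y)$, and let $f_0\in\Gamma\cap M_{\delta+\omega}$ separate $x$ and $y$. We may assume that $f_0(y)$ is at least as far from $f_0(t)$ as $f_0(x)$ is. Composing with a ramp, we get $f\in\Gamma\cap M_{\delta+\omega}$ with $f(y)=1$, which vanishes at $x$ and near $t$. By (R1), $f$ vanishes on some $D=D_k(Y)$. If $f\leq\frac12$ on $K\cap M$, then $(2f-1)^+$ satisfies (a). Otherwise we replace $f$ by $\min(2f,1)$, so that $f(z)=1$ for some $z\in K\cap M$.

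The set $W=\setcomp{g\in\Gamma}{g|_D=0,\ g(z)=1}$ belongs to $M$ and contains $f$. Every $g\in W\cap M$ has $g(y)=g(t)=0$. Given rationals $0<r<s<1$, narrowness and Lemma \ref{reflect} let us shrink $W$, keeping $f\in W\in M$, so that no $g\in W\cap M$ crosses $f$ at $(r,s)$. The points $t$, $z$ and $y$ lie in three of the four relevant intersections, so the fourth, $\{g>s\}\cap\{f<r\}$, is empty. Doing this for $(r,s)=(i/N,(i+1)/N)$, $0<i<N-1$, we obtain $g\leq f+2/N$ for all $g\in W\cap M$.

Thus Lemma \ref{ideal} applies to $f\in\Gamma\subseteq C(K)$. Let $w\in M$ be the ideal it gives for $\eps=\frac14$, and let $G$ be the pointwise supremum of $w$. Then $G(y)\geq\frac34$. Let $q$ be the $\lhd$-least point of $\{G>\frac12\}$, take a rational $b$ with $\frac12<b\leq\min(\frac34,G(q))$, and let $\theta$ be the ramp rising from $0$ at $\frac12$ to $1$ at $b$. Set
$$
F=\theta\circ G,\qquad f_1=\theta\circ(f-\tfrac14),\qquad f_2=\theta\circ(f+\tfrac14).
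$$
The set $\theta\circ w$ is cofinal in $w(F)$, and $\theta$ is increasing and Lipschitz. So $w(F)$ is a $\mu_\delta$-ideal approximated by $\Gamma$, and, by elementarity, $f_2$ bounds $w(F)\cap M$. Everything else is clear except the existence of $t_F$. If $F>0$ on $\cl{\{F=1\}}$, then some $g\in w(F)\cap M$ is positive there. This gives $0<g(y)=g(x)\leq f_2(x)=0$, which is absurd.
\end{proof}

Next we see how ends inherit narrowness. For an ordered pair of ends $(U,V)$, a real number $r$ and $\eta>0$, put
\begin{align*}
X_1(r)&=\{U<r\}\cap\{V<r\}, & X_2(r)&=\{U>r+\eta\}\cap\{V>r+\eta\},\\
X_3(r)&=\{U<r\}\cap\cl{\{V>r+\eta\}}, & X_4(r)&=\{U>r+\eta\}\cap\{V<r\}.
\end{align*}

\begin{lem}\label{compare}
For each $\eta>0$ there is a colouring $\chi_\eta$ of the ends, such that every monochromatic sequence has a subsequence $(F_n)$ with the following property. For all $n<m$ and all $r$, one of the sets $X_1(r),\dots,X_4(r)$ of the pair $(F_n,F_m)$ is empty.
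\end{lem}

\begin{proof}
It is enough to treat a single $r$ and an arbitrary $\eta$. Indeed, only $r\in(0,1-\eta)$ matter, and then $[r,r+\eta]$ contains an interval from a fixed finite grid of mesh less than $\eta/2$.

Put $s=r+\eta$ and $\gamma=\eta/3$. Write $\Gamma=\bigcup_i\Gamma_i$, where no infinite subset of $\Gamma_i$ crosses pairwise at $(r+\gamma,s-\gamma)$. Colour $F$ by an $i$ such that, for every $g\in w(F)$, some $h\in\Gamma_i$ satisfies $g-\gamma\leq h\leq F+\gamma$. Suppose that $(F_n)$ has colour $i$ and that all four sets are non-empty for all $n<m$. For each such pair, fix points in $X_1$, $X_2$ and $X_4$.

We choose $h_m\in\Gamma_i$ with $h_m\leq F_m+\gamma$ recursively. For $n<m$, the open set $\{h_n<r+\gamma\}$ includes $\{F_n<r\}$. Since $X_3\neq\varnothing$, it meets $\{F_m>s\}$ in a point $z_{nm}$. Take $h_m\geq F_m-\gamma$ at these points and at all of the countably many points fixed before. Then the $h_m$ cross pairwise at $(r+\gamma,s-\gamma)$, a contradiction. Ramsey's theorem finishes the proof.
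\end{proof}

We now sort the ends into classes. The decimal constants used below have no significance beyond the inequalities between them. For an end $F$, the set $Z=\{F\leq0.3\}$ is closed and non-empty. By (R1) there is a least $k=k(F)$ with $D_k(Z)\subseteq\{F<0.4\}$. Let $p_F$ be the $\lhd$-least point of $D_k(Z)$. For any function $g$, write $[g]=\max(g,0.4)$.

\begin{defn}
For ends $U,V$, write $U\to V$ if $p_U=p_V$, $q_U=q_V$, $[U]\leq[V]+0.01$, and $V\leq0.2$ at some point of $\cl{\{U>0.9\}}$. A \emph{class} is a connected component of the undirected graph which these arrows define.
\end{defn}

\begin{lem}\label{classes}
For each class $\mathfrak c$, the set $\setcomp{[F]}{F\in\mathfrak c}$ is almost $\sigma$-wqo, with respect to the pointwise order.
\end{lem}

\begin{proof}
Let $p,q$ be the common values of $p_F,q_F$ on $\mathfrak c$. We prove the assertion for the ends at distance $i$ from a fixed member of $\mathfrak c$, by induction on $i$. Let $0<\eta\leq0.01$. For $V$ at distance $i+1$, choose a neighbour $U$ at distance $i$. Colour $V$ by $\chi_\eta(V)$, the direction of the arrow, and a set containing $[U]$ from a countable cover by $0.01$-wqo sets. Given a monochromatic sequence $(V_n)$, with neighbours $U_n$, we may assume that it is as in Lemma \ref{compare} and that $[U_n]\leq[U_m]+0.01$ for $n<m$.

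Fix $n<m$. We claim that $V_n\leq0.42$ at some point of $\cl{\{V_m>0.88\}}$. If the arrows run from $U$ to $V$, use the point supplied by $U_n\to V_n$ and the inequality $[U_n]\leq[V_m]+0.02$. If they run from $V$ to $U$, use the point supplied by $V_m\to U_m$ and the inequality $[V_n]\leq[U_m]+0.02$.

Consider the pair $(V_n,V_m)$ and $0.4\leq r<1-\eta$. We have $p\in X_1(r)$ and $q\in X_2(r)$. By the claim, $X_3(r)\neq\varnothing$ for $0.5\leq r\leq0.8$. Hence $X_4(0.6)=\varnothing$, that is, $V_m\geq0.6$ wherever $V_n>0.6+\eta$. It follows that $t_{V_n}\in X_3(r)$ if $r\leq0.5$, and $t_{V_m}\in X_3(r)$ if $r\geq0.8$. Therefore $X_4(r)=\varnothing$ throughout the range, which gives $[V_n]\leq[V_m]+\eta$.
\end{proof}

Let $\mathscr E$ be the set of ends $F\in\bigcup_\alpha M_\alpha$ for which $w(F)$ is an $|M_{\beta+1}|^+$-ideal, where $\beta$ is the stage of $F$. For such an $F$, let $u_F$ be the $\lhd$-least member of $\Gamma$ satisfying
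$$
g-0.01\leq u_F\leq F+0.01\qquad\mbox{for all }g\in w(F)\cap M_{\beta+1}.
$$
Then $u_F\in M_{\beta+2}$. By elementarity, $u_F\geq F-0.01$ on $K\cap M_{\beta+1}$, and for rational $c$,
\begin{equation}\label{U}
\mbox{if $F>c$ on a compact set $S\in M_{\beta+1}$, then $u_F>c-0.01$ on $S$.}
\end{equation}
The \emph{tail} of $F$ is the open set $T_F=\{F>0.9\}\cap\{u_F<0.1\}$. The next lemma is the main use of fragmentability.

\begin{lem}\label{tails}
There is a colouring of $\mathscr E$ such that every monochromatic sequence $(F_n)$ with $\bigcap_nT_{F_n}\neq\varnothing$ has terms $F_n\to F_m$ with $n<m$.
\end{lem}

\begin{proof}
Let $F\in\mathscr E$ have stage $\beta$ and non-empty tail. For $h\in w(F)$ and $\xi\geq0$, put
$$
A(F,h,\xi)=\{h\geq0.2-\xi\}\cap\{u_F\leq0.1+\xi\},\qquad A(F,h)=A(F,h,0).
$$
The set $A(F,h)$ is non-empty for all sufficiently large $h$. It lies in the open set $\{h>u_F+0.01\}$, which misses $M_\beta$. So by (R1) and (R2), there are $l\in\nat$ and a rational $\eta\in(0,0.01]$ with
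\begin{equation}\label{good}
D_l(A(F,h))\cap M_\beta=\varnothing\quad\mbox{and}\quad\rho_l(A(F,h,3\eta))=\rho_l(A(F,h)).
\end{equation}
As $w(F)$ is an $\omega_1$-ideal, one pair $(l,\eta)$ serves for a cofinal set of $h$. Decreasing $\eta$, we may also arrange, with $k=k(F)$, that
\begin{equation}\label{stable}
\rho_k(\{F\leq0.3+2\eta\})=\rho_k(\{F\leq0.3\}).
\end{equation}
Colour $F$ by $k$, $l$, $\eta$, $\chi_\eta(F)$, and the piece containing $u_F$ in a decomposition of $\Gamma$ witnessing narrowness at $(0.1+\eta,0.1+2\eta)$.

Let $(F_n)$ be monochromatic, let $z$ lie in all the tails, and write $u_n=u_{F_n}$. We may assume that $(F_n)$ is as in Lemma \ref{compare}, that no two $u_n$ cross at $(0.1+\eta,0.1+2\eta)$, and that the stages $\beta_n$ are constant or satisfy $\beta_{n+1}\geq\beta_n+2$. Put $r_0=0.2-2\eta$. Since $z\in X_2(r_0)$, we may further assume that the same one of $X_1(r_0)$, $X_3(r_0)$, $X_4(r_0)$ is empty for all pairs $(F_n,F_m)$, $n<m$. We first rule out $X_1$ and $X_3$.

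Suppose that the stages all equal $\beta$. If $X_1(r_0)$ is empty, then $K$ is the union of compact subsets of $\{F_0>0.15\}$ and of $\{F_1>0.15\}$, which can be taken in $M_{\beta+1}$. If $X_3(r_0)$ is empty, then $F_0>0.15$ on $\cl{\{F_1>0.9\}}$. In either case \eqref{U} gives $u_0(z)>0.14$ or $u_1(z)>0.14$, which is false.

Suppose instead that the stages increase, and that $X_1(r_0)$ or $X_3(r_0)$ is empty. Put $S_m=\cl{\{F_m\geq0.2\}}\cap\{u_m\leq0.1\}$. We claim that, for $n<m$,
\begin{equation}\label{nested}
F_n>0.2-3\eta\quad\mbox{and}\quad u_n\leq0.1+2\eta\quad\mbox{on }S_m.
\end{equation}
The first inequality is immediate if $X_3(r_0)$ is empty. If $X_1(r_0)$ is empty, then $F_m>0.15$ on the compact set $\{F_n\leq0.2-3\eta\}\in M_{\beta_m}$, so this set misses $S_m$ by \eqref{U}. Now suppose that the second inequality fails at a point $z'\in S_m$. Then both of the open sets $\{u_n>0.1+2\eta\}$ and $\{u_n<0.1+\eta\}$ meet $\{F_m\geq0.2\}$, the latter at $z$. By elementarity they do so at points of $M_{\beta_m+1}$, and there $u_m\geq0.19$. These two points, with $z$ and $z'$, show that $u_n$ and $u_m$ cross at $(0.1+\eta,0.1+2\eta)$. This contradiction proves \eqref{nested}.

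Choose $h_n\in w(F_n)$ which satisfies \eqref{good} and exceeds $0.2-3\eta$ on $S_{n+1}$. By elementarity we can take $h_n\in M_{\beta_{n+1}+2}\subseteq M_{\beta_{n+2}}$. Then
$$
A(F_{n+1},h_{n+1})\subseteq S_{n+1}\subseteq A(F_n,h_n,3\eta).
$$
So the ordinals $\rho_l(A(F_n,h_n))$ are non-increasing, and thus eventually constant. For large $n$ we obtain $\rho_l(A(F_{n+2},h_{n+2}))\in M_{\beta_{n+2}}$. By (R3), this contradicts \eqref{good}.

Therefore $X_4(r_0)=\varnothing$ for all $n<m$, and in particular $F_n(t_{F_m})<0.2$. Hence $t_{F_m}\in X_1(r)\cap X_3(r)$ for $0.2\leq r<1-\eta$. If $0.2\leq r\leq0.8$ then also $z\in X_2(r)$, so $X_4(r)=\varnothing$. Taking $r=0.5$ gives $F_m(q_{F_n})>0$, so $q_{F_m}\unlhd q_{F_n}$. Taking $r=0.3+\eta$ gives $\{F_m\leq0.3\}\subseteq\{F_n\leq0.3+2\eta\}$, so by \eqref{stable} the ordinals $\rho_k(\{F_n\leq0.3\})$ are non-increasing. After discarding finitely many terms, $q_{F_n}$ and $p_{F_n}$ are therefore constant.

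Now $q_{F_n}\in X_2(r)$, and so $X_4(r)=\varnothing$, whenever $0.2\leq r<1-\eta$. Thus $[F_n]\leq[F_m]+\eta$. Finally, $F_m$ cannot exceed $0.2$ throughout $\cl{\{F_n>0.9\}}$, because \eqref{U} would then give $u_m(z)>0.19$. Hence $F_n\to F_m$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Only one implication needs proof. We use induction on the size $\kappa$ of a narrow separating set $\Gamma$. If $\Gamma$ is countable then $K$ is metrisable, so we adopt the setting of this section.

Each set $C(K)\cap M_\alpha$ is small. Indeed, by elementarity and the Stone-Weierstrass theorem, its members factor through the quotient of $K$ determined by $\Gamma\cap M_\alpha$. This quotient is fragmentable \cite[Proposition 2.8]{Ri}, so it is RN by the inductive hypothesis. We shall find three further small families, and show that together they separate points.

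\medskip\noindent\emph{The first family.} Let $\mathscr B$ consist of the functions $(f-\frac12)^+$ where, for some $\delta$, the function $f\in\Gamma\cap M_{\delta+\omega}$ vanishes on $K\cap M_\delta$. Ignore those $f$ with $f\leq\frac12$. By (R1) and (R2), there are $k$ and a rational $\eta\in(0,\frac14)$ such that
$$
D_k(\{f\geq\tfrac12\})\subseteq\{f>0\}\quad\mbox{and}\quad\rho_k(\{f\geq\tfrac12-2\eta\})=\rho_k(\{f\geq\tfrac12\}).
$$
Colour $f$ by $k$, $\eta$ and its piece in a decomposition witnessing narrowness at $(\frac12-2\eta,\frac12-\eta)$.

Suppose that functions $f_n$ of one colour, associated with strictly increasing $\delta_n$, all exceed $\frac12$ at a point $z$. We may assume that no two of them cross at this pair. Let $n<m$. Both $f_n$ and $f_m$ vanish on $K\cap M_0$. Since $f_n\in M_{\delta_m}$, there is a point of $M_{\delta_m}$ at which $f_n>\frac12$, and there $f_m=0$. So the empty intersection must be $\{f_n<\frac12-2\eta\}\cap\{f_m>\frac12-\eta\}$. Consequently the ordinals $\rho_k(\{f_n\geq\frac12\})$ are non-increasing, and eventually constant. By (R3), $D_k(\{f_m\geq\frac12\})$ meets $M_{\delta_m}$ for large $m$, which is impossible. Lemma \ref{small}, applied to each colour with $\delta$ as the index, shows that $\mathscr B$ is small.

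\medskip\noindent\emph{The second family.} Let $\mathscr C$ consist of the functions $(g-f-0.95)^+$ where, for some $\delta$ and some $F\in\mathscr E\cap M_\delta$, we have $g\in w(F)\cap M_{\delta+\omega}$, and $f\in C(K)\cap M_{\delta+\omega}$ is an upper bound of $w(F)\cap M_\delta$. Note that $u_F\in M_\delta$, so $f\geq\max(0,u_F-0.01)$. If such a function is non-zero at $z$, then $g(z)>0.95$ and $f(z)<0.05$, so $z\in T_F$.

Suppose that this happens at one point $z$ for a sequence $(\delta_n,F_n,g_n,f_n)$, with $\delta_n$ strictly increasing and $(F_n)$ monochromatic in the sense of Lemma \ref{tails}. Take $n<m$ with $F_n\to F_m$. Then $F_m>0.9$ on the compact set $\{g_n\geq0.95\}\in M_{\delta_m}$. Some member of $w(F_m)\cap M_{\delta_m}$ exceeds $0.9$ on this set, so $f_m(z)>0.9$, a contradiction. As before, $\mathscr C$ is small.

\medskip\noindent\emph{The third family.} Consider the pairs $(F,\alpha)$ such that $F\in\mathscr E\cap M_\alpha$ and $w(F)$ is an $|M_\alpha|^+$-ideal. Well order them by $\alpha$ and then by $\lhd$. Recursively choose an upper bound $v(F,\alpha)\in w(F)$ of $w(F)\cap M_\alpha$, such that
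$$
[v(F',\alpha')]\leq[v(F,\alpha)]+\eta
$$
whenever $(F',\alpha')$ is an earlier pair, $\eta>0$ is rational and $[F']\leq[F]+\eta$. There are at most $|M_\alpha|$ requirements. Each can be met, since $[v(F',\alpha')]-\eta$ is a continuous function below $[F]=\sup_{g\in w(F)}[g]$. We have $v(F,\alpha)\in M_{\alpha+1}$.

Every sequence of pairs has a subsequence which is non-decreasing in the well ordering. So by Lemma \ref{classes}, the functions $[v(F,\alpha)]$ with $F$ in a given class form an almost $\sigma$-wqo set. By Corollary \ref{wqosmall}, this set is small.

Given a small, closed, unital algebra $\mathscr S$, let $\mathscr S^+$ be the closed algebra generated by $\mathscr S$ and all the functions
$$
\psi\cdot(v(F,\alpha)-0.9)^+,\qquad\mbox{where $\psi\in\mathscr S$ vanishes outside }\{u_F<0.1\}.
$$
Those coming from one class form a small set, and each vanishes outside the corresponding tail $T_F$. By Lemma \ref{tails}, the tails of a given colour which contain a given point come from only finitely many classes. Hence $\mathscr S^+$ is small, by Lemma \ref{small}.

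\medskip\noindent\emph{Separation of points.} Let $\mathscr S_0$ be the closed algebra generated by $C(K)\cap M_\omega$, $\mathscr B$ and $\mathscr C$. Put $\mathscr S_{i+1}=\mathscr S_i^+$ and $\mathscr S=\cl{\bigcup_i\mathscr S_i}$. Then $\mathscr S$ is small, and it remains to show that it separates points.

If $\mathscr S$ fails to separate $x\neq y$, then for some $\delta$ these points are separated by $\Gamma\cap M_{\delta+\omega}$ but not by $C(K)\cap M_\delta$. Choose such a pair with $\delta$ minimal. By the Stone-Weierstrass theorem, $C(K)\cap M_\delta\subseteq\mathscr S$. Apply Lemma \ref{dichotomy}. In case (a), a member of $\mathscr B$ separates $x$ and $y$, so we must be in case (b). Then $F\in\mathscr E$. Choose $\alpha$ with $\delta\leq\alpha<\delta+\omega$ and $f_1\in M_\alpha$. As $|M_\alpha|<\mu_\delta$, the function $v=v(F,\alpha)$ is defined, and $v(y)=1$ because $f_1\leq v\leq F$.

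If $v(x)=1$, then $(v-f_2-0.95)^+\in\mathscr C$ is positive at $x$ and zero at $y$. So $v(x)<1$. Since $u_F\in M_\delta$, we have $u_F(y)=u_F(x)\leq f_2(x)+0.01=0.01$, and there are $i$ and $\psi_0\in\mathscr S_i$ with $\|\psi_0-u_F\|<0.01$. The function $\psi=(0.05-\psi_0)^+\in\mathscr S_i$ vanishes outside $\{u_F<0.1\}$, and $\psi(x)=\psi(y)>0$. But then $\psi\cdot(v-0.9)^+\in\mathscr S_{i+1}$ separates $x$ and $y$. This contradiction completes the proof.
\end{proof}

It remains to prove the corollaries and Proposition \ref{example}.

\begin{proof}[Proof of Corollary \ref{finiterank}]
If $n$ coordinate functions $f_i$ cross pairwise at $(r,s)$, then the sets $\{f_i>s\}$ are $n$ pairwise crossing halfspaces of $K$. This forces the rank to be at least $n$ \cite[Section 6]{Bo}. So the coordinate functions form a narrow set, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{helly}]
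Evaluations at comparable points of $P$ never cross, so the evaluations form a narrow separating set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
The inequalities defining $K_\prec$ are preserved by pointwise maxima and minima. So $K_\prec$ is a closed sublattice of a cube. It is a continuous image of an RN compact by \cite{AA}, and Theorem \ref{median} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
We use an uncountable version of Rado's order \cite{Ra}. Let $P=\setcomp{(\alpha,\beta)}{\alpha<\beta<\omega_1}$, where $(\alpha,\beta)\leq(\alpha',\beta')$ if either $\alpha=\alpha'$ and $\beta\leq\beta'$, or $\beta<\alpha'$. Let $K\subseteq\{0,1\}^P$ be the closed sublattice of downward closed sets.

For $\gamma<\omega_1$, let $C_\gamma$ be the closed set of all $x\in K$ which contain every $(\alpha,\beta)$ with $\beta<\gamma$. These sets decrease, and their intersection is $\{P\}$. If $x\notin C_\gamma$, then $x$ contains no $(\alpha,\beta)$ with $\alpha\geq\gamma$, and it meets each of the countably many remaining rows in an initial segment. So $K\setminus C_\gamma$ embeds in a countable product of scattered compacta, and is fragmented by a metric $d_\gamma\leq1$. For $x\neq P$, let $\gamma(x)$ be least with $x\notin C_{\gamma(x)}$. For distinct $x,y$, put $d(x,y)=d_\gamma(x,y)$ if $\gamma(x)=\gamma(y)=\gamma$, and $d(x,y)=1$ otherwise. In any non-empty subset of $K$ other than $\{P\}$, the points at which $\gamma(x)$ is least form a relatively open set. Hence $d$ fragments $K$.

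Now let $P=\bigcup_nP_n$. For each $\alpha$, some $P_n$ contains uncountably many pairs $(\alpha,\beta)$. One $n$ serves for infinitely many $\alpha$, say $\alpha_0<\alpha_1<\cdots$. Choose $\beta_i>\sup_j\alpha_j$ with $(\alpha_i,\beta_i)\in P_n$. These pairs form an antichain, so the corresponding coordinates are $(\frac13,\frac23)$-independent on $K$. By fact (A) of the introduction, $K$ is not WRN.
\end{proof}

\end{document}
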